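\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qinf}{\Q_\infty}
\renewcommand{\O}{\mathcal O}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\N}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\m}{\mathfrak m}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\Per}{\mathfrak P}
\newcommand{\Mu}{\mathfrak M}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
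\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\eis}{eis}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\ord}{ord}

\title{Period ideals and $\mu$-invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bella\"iche and Pollack showed that Eisenstein congruences force large $\mu$-invariants in Hida families, and conjectured that these congruences account for all of $\mu$. We attach to every ordinary family of Galois representations, of any rank and over any number field, an explicit ideal of its coefficient ring, modelled on Deligne's period determinant. We prove that this period ideal contains the coefficients of the Fitting ideal of the cyclotomic Selmer group. We also prove that the coefficients generate it once the cyclotomic tower is enlarged by a suitable finite tame abelian $p$-extension. The same holds for all higher Fitting ideals, and there is no hypothesis on the residual representation or on the singularities of the coefficient ring. For the families of Bella\"iche and Pollack the period ideal is the Eisenstein ideal, so their formula holds for the Selmer group of the enlarged tower on every even branch. Their conjecture for the cyclotomic tower itself remains open.
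\end{abstract}

\maketitle

\section{Introduction}

\subsection{The starting point}
Let $p$ be an odd prime and let $\Qinf$ be the cyclotomic $\Z_p$-extension of $\Q$. The Selmer group over $\Qinf$ of a $p$-ordinary elliptic curve can have a positive $\mu$-invariant. Greenberg \cite[Proposition 5.7]{Gr-CIME} showed that a cyclic rational subgroup of order $p^r$ which is odd and ramified at $p$ forces $\mu\ge r$, and he conjectured that $\mu$ has no other source \cite[Conjecture 1.11]{Gr-CIME}.

Bella\"iche and Pollack \cite{BP} put this phenomenon in families. Let $f$ be an ordinary cuspidal eigenform which is congruent to an Eisenstein series modulo $\varpi^{\eis(f)}$ and no higher power of the uniformizer $\varpi$. They show that a suitable lattice in its Galois representation has $\mu\ge\eis(f)$. Under Gorenstein hypotheses they also show that the even part of the two-variable $p$-adic $L$-function is divisible by a generator of the Eisenstein ideal. So $\mu$ tends to infinity as $f$ approaches a point where its Hida family crosses the Eisenstein family. They conjecture that their bounds are equalities, and they prove this on the trivial branch when $U_p-1$ generates the Eisenstein ideal.

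This suggests that the $\mu$-invariants in a family are the valuations of one ideal of the coefficient ring. Which ideal is it, for an arbitrary family, and why should it be the Eisenstein ideal in this case? We propose an answer and prove one inclusion. We prove the opposite inclusion for a slightly larger tower.

\subsection{Period ideals}
Let $R$ be a complete Noetherian local ring with finite residue field of characteristic $p$. Fix a decomposition group $G_p\subseteq G_\Q$ and a complex conjugation $c$. A \emph{filtered representation} over $R$ is a finite free $R$-module $T$ with a continuous, finitely ramified action of $G_\Q$, together with a $G_p$-stable direct summand $F^+T$. Let $T^-$ be the $(-1)$-eigenspace of $c$ and let $d^-$ be its rank. We call $T$ \emph{critical} if $T/F^+T$ also has rank $d^-$. Representations over other number fields are included by induction to $\Q$.

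Deligne's period of a critical motive \cite{Deligne} is the determinant of the map from an eigenspace of $c$ to a quotient by the Hodge filtration. The map $T^-\to T/F^+T$ is the obvious analogue, but it depends on the relative position of $c$ and $G_p$. We therefore consider all positions at once.

\begin{defn}
For a finite subset $S\subseteq G_\Q$ and indeterminates $x_g$, consider the matrix of linear forms
$$
\sum_{g\in S}x_g\,g\colon\ T^-\lra T/F^+T .
$$
The \emph{$i$-th period ideal} $\Per_i(T)\subseteq R$ is generated by the coefficients of the minors of size $d^--i$ of these matrices, for all $S$. Minors of size $\le 0$ are equal to $1$.
\end{defn}

By a \emph{tame $p$-extension} we mean a finite abelian $p$-extension $M/\Q$ which is unramified at $p$. Put $M_\infty=M\Qinf$ and $\Delta=\Gal(M/\Q)$. The dual of Greenberg's Selmer group of $T$ over $M_\infty$ is a module over
$$
R[[\Gal(M_\infty/\Q)]]\cong R[\Delta][[X]].
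$$
Let $\Mu_i(T/M)\subseteq R$ be the ideal generated by the coefficients in $R$ of all the elements of its $i$-th Fitting ideal, and put $\Mu_i(T)=\Mu_i(T/\Q)$. Suppose that $R$ is the ring of integers $\O$ of a $p$-adic field. Then $\Mu_0(T)=\varpi^{\mu(T)}\O$, where $\mu(T)$ is the usual $\mu$-invariant, taken to be infinite if the Selmer group is not cotorsion. In this case the higher ideals record the elementary divisors of the $\mu$-part.

\begin{thm}\label{thm:lower}
For every filtered representation $T$, every tame $p$-extension $M$ and every $i\ge0$, we have
$$
\Mu_i(T)\subseteq\Mu_i(T/M)\subseteq\Per_i(T).
$$
\end{thm}

Our main theorem says that the period ideal cannot be replaced by a smaller one.

\begin{thm}\label{thm:upper}
For every filtered representation $T$ there is a tame $p$-extension $M_0$ such that
$$
\Mu_i(T/M)=\Per_i(T)
$$
for all $i\ge0$ and all tame $p$-extensions $M\supseteq M_0$.
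\end{thm}

The residual representation is arbitrary here, the Selmer group is not assumed to be cotorsion, and no classical $\mu$-invariant is assumed to vanish. The ring $R$ need not be normal, reduced or Gorenstein. Maps from $R$ to valuation rings detect only the integral closure of an ideal, so the two theorems say more than their specializations to the members of a family.

It is natural to expect that one can take $M_0=\Q$ (Conjecture \ref{conj}). That assertion contains Greenberg's conjecture, the algebraic conjecture of \cite{BP}, and Iwasawa's conjecture that $\mu=0$ for the $p$-ramified Iwasawa module of a totally real field. \emph{We do not prove it.} All our results concern Selmer groups, and we make no claim about analytic $p$-adic $L$-functions.

\subsection{Eisenstein congruences}
In rank two, $\Per_0(T)$ is the smallest ideal modulo which the line $F^+T$ is $G_\Q$-stable and odd. This accounts for the appearance of the Eisenstein ideal. Write $\omega$ for the Teichm\"uller character.

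\begin{cor}\label{cor:eis}
Let $a$ be even, and let $M$ be a tame $p$-extension containing a suitable fixed one.
\begin{enumerate}
\item Let $f$ be an eigenform as in \cite[\S5]{BP}, with its chain of lattices $T_0\subset\dots\subset T_{\eis(f)}$. Then $\Mu_0(T_r\otimes\omega^a/M)=\varpi^r\O$.
\item Let $R$ be the component of Hida's cuspidal Hecke algebra of tame level one attached to an irregular pair. Suppose that its Eisenstein ideal $I$ is principal, as it is under the Gorenstein hypotheses of \cite{BP}. Then the Galois representation of the family has a free lattice $T$ such that
$$
\Mu_0(T\otimes\omega^a)\subseteq I\qquad\text{and}\qquad\Mu_0(T\otimes\omega^a/M)=I.
$$
\end{enumerate}
\end{cor}

No assumption on $U_p-1$ is needed, and part (1) needs no case of Vandiver's conjecture.

\subsection{Beyond rank two}
Period ideals are usually easy to compute. In Section \ref{sec:examples} we find the following.
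\begin{itemize}
\item Take a rank two lattice over a totally real Galois field of degree $d$, with an Eisenstein congruence of the above kind modulo $\varpi^r$. Then $\Per_i=\varpi^{r(d-i)}\O$.
\item For the odd symmetric powers of the lattices above, $\Per_0(\Sym^{2m-1}T_r)=\varpi^{rm(m+1)/2}\O$.
\item For the adjoint of a residually \emph{irreducible} Hida family, $\Per_0$ cuts out the points with real multiplication by a quadratic field in which $p$ splits. So the adjoint $\mu$-invariant over $\Qinf$ tends to infinity near such a point of weight one.
\end{itemize}

\subsection{The method and earlier work}
Both theorems reduce to the case where $R$ is finite. The Galois action then factors through a finite group $\G$. We show that a single matrix $U$ over the group ring $R((X))[\G]$ presents the Selmer groups of all filtered representations of $\G$. The minors obtained from a generic matrix of the same shape have the period ideal as their ideal of coefficients. This gives Theorem \ref{thm:lower}. Twisting by tame characters of $p$-power order deforms $U$. We prove, by global duality and the Chebotarev theorem, that these twists deform $U$ in every possible direction. A minor which vanishes for all twists therefore vanishes identically. This gives Theorem \ref{thm:upper}.

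Over $\O$, the lower bounds in the examples above can also be obtained from Greenberg's method, or from the formulas of Schneider \cite{Schneider} and Perrin-Riou \cite{PR} for the change of $\mu$ under isogeny; see also \cite{Drinen}. Those formulas already link $\mu$ to periods, a theme of \cite{Gr-motives}. The comparison of a regulator with a generic matrix is familiar from work on Leopoldt's conjecture \cite{Roy}. Our use of auxiliary primes descends from Kolyvagin \cite{Kolyvagin} and Mazur--Rubin \cite{MR}. It is closest to the work of Kurihara \cite{Kurihara}, who uses tame abelian $p$-extensions to determine Fitting ideals of Selmer groups, assuming large Galois image and the vanishing of $\mu$. We take the formalism of Selmer complexes, and the description of a first order twist as a cup product, from Nekov\'a\v r \cite{Nekovar} and Fukaya--Kato \cite{FK}.

For the tower $\Qinf$ itself, upper bounds are known in the following cases. For characters there is the theorem of Ferrero and Washington \cite{FW}, from which Greenberg and Vatsal \cite{GV} deduce the Eisenstein case of the opposite parity. Pollack and Wake \cite{PW} extend the results of \cite{BP} to further Eisenstein families. Among recent preprints, Geng and Zhai \cite{GZ} treat a fixed elliptic curve at all large primes. He and Yan \cite{HY} treat analytic $\mu$-invariants in weight two for $p\le3$, and reduce larger $p$ to an open problem on the distribution of cusps. Lin and Yin \cite{LY} announce Greenberg's conjecture for elliptic curves at Eisenstein primes. We use none of these results.

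Section \ref{sec:selmer} sets up the Selmer groups. Section \ref{sec:universal} constructs the matrix $U$ and its tame deformations. Section \ref{sec:results} proves the two theorems, and Section \ref{sec:examples} computes period ideals. Two facts from homological algebra are left to the appendix.

\section{Selmer groups}\label{sec:selmer}

\subsection{Definitions}
Let $\m$ be the maximal ideal of $R$ and $k$ its residue field. Put
$$
\Gamma=\Gal(\Qinf/\Q),\qquad\Lambda=R[[\Gamma]]=R[[X]],\qquad\A=\Lambda_{\m\Lambda}.
$$
The ring $\A$ is local, with residue field $\K=k((X))$. Let $\kappa\colon G_\Q\to\Gamma\subseteq\Lambda^\times$ be the tautological character. A subscript $\kappa$ denotes the twist by it. For a finite set $\Sigma$ of primes containing $p$, let $\Q_\Sigma$ be the maximal extension of $\Q$ unramified outside $\Sigma$ and $\infty$, and let $G_\Sigma$ be its Galois group.

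Given $T$ and $M$, choose $\Sigma$ containing the primes which ramify in either. Put $A=T\otimes_RR^\vee$, where $\vee$ is the Pontryagin dual, and define
$$
\Sel(M_\infty,T)=\ker\Bigl(H^1(\Q_\Sigma/M_\infty,A)\lra\bigoplus_{w\mid p}H^1(M_{\infty,w},A/F^+A)\Bigr).
$$
The ideals $\Mu_i(T/M)$ are formed from the Fitting ideals of $\Sel(M_\infty,T)^\vee$. They are unaffected by inversion on $\Gamma$ or $\Delta$, so we do not keep track of these involutions.

Let $T_M=T\otimes_RR[\Delta]$, twisted by the tautological character of $\Delta$. This is a filtered representation over the local ring $R[\Delta]$. Shapiro's lemma gives $\Sel(M_\infty,T)=\Sel(\Qinf,T_M)$. Hence
\begin{equation}\label{eq:shapiro}
\Mu_i(T/M)\text{ is the smallest ideal }J\subseteq R\text{ with }\Mu_i(T_M)\subseteq JR[\Delta].
\end{equation}
Similarly, a representation of $G_F$ with a stable direct summand at each place above $p$ induces to a filtered representation. The Selmer group of the latter is that of the former over $F\otimes\Qinf$.

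By Weierstrass preparation, an element of $\Lambda$ outside $\m\Lambda$ is not a zero divisor in $(R/J)[[X]]$, for any ideal $J$. So an ideal of $\Lambda$ lies in $J\Lambda$ if and only if it lies in $J\A$. It follows that $\Mu_i(T)$ depends only on $\Sel(\Qinf,T)^\vee\otimes_\Lambda\A$.

A $\Lambda$-module which is finitely generated over $R$ is killed by a monic polynomial in $X$, so it vanishes after tensoring with $\A$. The dual of $H^1(\Q_{\infty,w},A)$ for $w\nmid p$ is such a module, and so is the dual of the group of unramified classes at $p$. Every prime is finitely decomposed in $\Qinf$. Thus $\Mu_i(T)$ is independent of $\Sigma$, and it is unchanged if we use the Selmer group of \cite{Gr-ordinary} and \cite[\S4]{BP} instead.

\subsection{Cohomology over $\K$}
We use the following standard facts about continuous cochains; see \cite[\S\S3.4, 4.2, 4.3]{Nekovar} and \cite[\S1.6]{FK}. Let $G$ be $G_\Sigma$ or a decomposition group $G_v$ at a prime, and let $\mathbf T$ be a finite free $\Lambda$-module with a continuous action of $G$.
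\begin{itemize}
\item The terms of $C^\bullet(G,\mathbf T)$ are flat over $\Lambda$. If $Y$ is a finitely generated or a discrete $\Lambda$-module, then $C^\bullet(G,\mathbf T)\otimes Y=C^\bullet(G,\mathbf T\otimes Y)$.
\item There is a quasi-isomorphism from a bounded complex of finite free modules to $C^\bullet(G,\mathbf T)$ which remains one after tensoring with any such $Y$.
\end{itemize}
Cochains with compact support are pairs
$$
(x,y)\in C^n(G_\Sigma,-)\oplus\bigoplus_{v\in\Sigma}C^{n-1}(G_v,-),\qquad d(x,y)=(dx,\res x-dy).
$$

\begin{lemma}\label{lem:cohom}
Let $W$ be a finite-dimensional $\K$-linear representation with open kernel, of $G_v$ in parts (1) and (2), and of $G_\Sigma$ in the other parts.
\begin{enumerate}
\item If $v\ne p$, then $H^n(G_v,W_\kappa)=0$ for all $n$.
\item $H^n(G_p,W_\kappa)=0$ for $n\ne1$, and $\dim H^1(G_p,W_\kappa)=\dim W$.
\item $H^n(G_\Sigma,W_\kappa)=0$ for $n\ne1,2$, and $\dim H^1-\dim H^2=\dim W^-$.
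\item Enlarging $\Sigma$ does not change $H^n(G_\Sigma,W_\kappa)$.
\item Put $W'=\Hom_\K(W_\kappa,\K)(1)$. Cup product gives a perfect pairing
$$
H^2_c(G_\Sigma,W_\kappa)\times H^1(G_\Sigma,W')\lra H^3_c(G_\Sigma,\K(1))=\K,
$$
which is functorial in $W$ and compatible with enlarging $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a stable $k[[X]]$-lattice $W^\circ\subseteq W$. The cohomology of $W^\circ_\kappa$ is computed by a bounded complex of finite free $k[[X]]$-modules. So the Euler characteristics of $W_\kappa$ are those of the finite module $W^\circ/XW^\circ$, which are given by Tate's formulas. There is no cohomology above degree $2$, because $p$ is odd.

The image of each $G_v$ in $\Gamma$ is open, so some element of $G_v$ acts on $W_\kappa$ and on $W'$ by scalars other than $1$. Hence all the groups $H^0$ vanish, and by local duality so do the local groups $H^2$. This proves (1), (2) and (3).

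Adding a prime $\ell$ to $\Sigma$ changes the cohomology by the kernel and cokernel of $\mathrm{Frob}_\ell-1$ on $W_\kappa(-1)$. These vanish because $\kappa(\mathrm{Frob}_\ell)$ is not a root of unity in $\K$. This proves (4). Part (5) is Poitou--Tate duality for $W^\circ_\kappa$ \cite[\S5.4]{Nekovar}, with $X$ inverted.
\end{proof}

By part (1), $H^2_c(G_\Sigma,W_\kappa)$ may also be computed with the support condition at $p$ alone.

\subsection{The control theorem}
Put $\mathbf T=(T\otimes_R\Lambda)_\kappa$ and
$$
C(T)=\Cone\bigl(C^\bullet(G_\Sigma,\mathbf T)\to C^\bullet(G_p,\mathbf T/F^+\mathbf T)\bigr)[-1].
$$

\begin{prop}\label{prop:control}\
\begin{enumerate}
\item The complex $C(T)\otimes_\Lambda\A$ is quasi-isomorphic to a complex $E^1\to E^2$ of finite free $\A$-modules in degrees $1$ and $2$.
\item For any such complex, $\Mu_i(T)$ is the smallest ideal $J$ such that all minors of size $\rank E^1-i$ of the differential lie in $J\A$.
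\item If $R\to R'$ is a finite local homomorphism, then $\Mu_i(T\otimes R'/M)=\Mu_i(T/M)R'$.
\item If $M\subseteq M'$, then $\Mu_i(T/M)\subseteq\Mu_i(T/M')$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $E$ be a bounded complex of finite free $\Lambda$-modules which represents $C(T)$. By Lemma \ref{lem:cohom}, $E\otimes\K$ has cohomology only in degrees $1$ and $2$. Since $\A$ is local, this gives (1).

By Shapiro's lemma, $H^1(E\otimes\Lambda^\vee)$ maps onto $\Sel(\Qinf,T)$. The kernel is a quotient of $H^0(\Q_{\infty,p},A/F^+A)$, whose dual is finitely generated over $R$. Therefore
$$
\Sel(\Qinf,T)^\vee\otimes\A\cong H^{-1}(\Hom_\Lambda(E,\A))\cong\coker\bigl((E^2)^*\to(E^1)^*\bigr),
$$
which gives (2). The formation of $E$ commutes with $R\to R'$. This gives (3) for $M=\Q$, and the general case follows from \eqref{eq:shapiro}. For (4), apply (3) to the surjection $R[\Gal(M'/\Q)]\to R[\Gal(M/\Q)]$.
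\end{proof}

Period ideals commute with base change by their definition. They do not depend on $c$, since conjugating $c$ only relabels the variables $x_g$. They are unchanged by twisting with an even character, which only multiplies the variables by units. In particular,
\begin{equation}\label{eq:perM}
\Per_i(T_M)=\Per_i(T)\,R[\Delta].
\end{equation}

\section{A universal Selmer complex}\label{sec:universal}

In this section $R$ is finite, so that $\A=R((X))$ is Artinian. Choose a finite Galois extension $L/\Q$ such that $G_\Q$ acts on $T$ through $\G=\Gal(L/\Q)$. Let $\Sigma$ contain the primes which ramify in $L$. Put
$$
B=\A[\G],\qquad e=(1-c)/2\in B,
$$
and let $B_p\subseteq B$ be the group ring of the image of $G_p$. We let $g\in G_\Q$ act on $B$ by $b\mapsto\kappa(g)gb$. This action commutes with right multiplication.

\subsection{The universal matrix}
Let $C$ be the union of the complexes $C^\bullet(G_{\Sigma'},B)$ over all finite sets $\Sigma'\supseteq\Sigma$, and let $C_p=C^\bullet(G_p,B_p)$. Their terms are flat right modules over $B$ and $B_p$ respectively. These rings are Artinian, so the terms are projective \cite{Bass}. For a finitely generated left $B$-module $W$, the complex $C\otimes_BW$ computes $H^*(G_\Sigma,W_\kappa)$, by Lemma \ref{lem:cohom}(4) and induction on the length of $W$. The same holds for $C_p$ and the cohomology of $G_p$.

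\begin{prop}\label{prop:universal}
There are homotopy equivalences
$$
\iota\colon[P^1\xrightarrow{\ d\ }P^2]\lra C\qquad\text{and}\qquad q\colon C_p\lra B_p[-1],
$$
where $P^2$ is a finitely generated projective $B$-module, $P^1=P^2\oplus eB$, and the complex $P^1\to P^2$ is minimal.
\end{prop}

\begin{proof}
Let $P$ be a minimal model of $C$ (Lemma \ref{lem:minimal}). For a simple $B$-module $W$ we have $P^n\otimes_BW=H^n(G_\Sigma,W_\kappa)$. A projective module is determined by the dimensions of its tensor products with the simple modules, and $eB\otimes_BW=W^-$. So the shape of $P$ is given by Lemma \ref{lem:cohom}(3). The local statement follows from Lemma \ref{lem:cohom}(2) in the same way.
\end{proof}

We fix $\iota$ and $q$. We also write $q$ for the induced map from $C^\bullet(G_p,B)=C_p\otimes_{B_p}B$ to $B[-1]$. Define
$$
\M=\Hom_B(P^1,P^2\oplus B),\qquad U=(d,\ q\circ\res\circ\iota)\in\M.
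$$
Put $T_\A=T\otimes_R\A$ and $P_T=P^2\otimes_BT_\A$. The $\A$-modules $\M$ and $P_T$ are finite and projective, hence free. Let $s$ be the rank of $P_T$. Tensoring an element $V\in\M$ with $T_\A$, and then projecting modulo $F^+T_\A$, gives a map
$$
V_T\colon\ P_T\oplus T_\A^-\lra P_T\oplus(T/F^+T)_\A.
$$
We use the same notation after any extension of scalars from $\A$.

The map $q$ is $B_p$-linear, so it is compatible with the projection $T\to T/F^+T$. Thus $\iota$ and $q$ identify $C(T)\otimes\A$ with the two-term complex $U_T$. By Proposition \ref{prop:control},
\begin{equation}\label{eq:minors}
\Mu_i(T)=0\iff\text{all minors of size }s+d^--i\text{ of }U_T\text{ vanish.}
\end{equation}

\subsection{First order deformations}
Put $\Mb=\M\otimes_\A\K$. Let $\N\subseteq\Mb$ be the subspace formed by the reductions of the elements
$$
Ua+bd,\qquad a\in\End_B(P^1),\quad b\in\Hom_B(P^2,P^2\oplus B).
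$$
These are the first order changes of $U$ which come from changes of basis.

Let $W$ be a finite-dimensional $\K[\G]$-module, and abbreviate $H^*(G_\Sigma,W_\kappa)$ to $H^*(W)$. The maps $\iota$ and $q$ give identifications
$$
H^1(W)=\ker(d\otimes W),\qquad H^2_c(W)=\coker(U\otimes W).
$$
So each $V\in\Mb$ induces a map $V_W\colon H^1(W)\to H^2_c(W)$, functorial in $W$. This map is zero if $V\in\N$.

\begin{lemma}\label{lem:functional}
Every linear form on $\Mb/\N$ can be written as $V\mapsto\langle V_W(z),z'\rangle$ for some $W$, some $z\in H^1(W)$ and some $z'\in H^1(G_\Sigma,W')$. In particular, the maps $V_W$ determine the class of $V$ modulo $\N$.
\end{lemma}

\begin{proof}
We may assume that $R=k$. Let $Z=\coker U$, a right $B$-module. Since $P^1$ and $P^2$ are projective,
$$
\Mb/\N=\coker\bigl(\Hom_B(P^2,Z)\to\Hom_B(P^1,Z)\bigr).
$$
Take $W=\Hom_\K(Z,\K)$. The pairing $(x\otimes w,\varphi)\mapsto w(\varphi(x))$ identifies $P^n\otimes_BW$ with the dual of $\Hom_B(P^n,Z)$. So the dual of $\Mb/\N$ is $\ker(d\otimes W)=H^1(W)$. The form attached to $z$ sends $V$ to the image of $V_W(z)$ under the evaluation map $H^2_c(W)=Z\otimes_BW\to\K$. By Lemma \ref{lem:cohom}(5), this evaluation map is the pairing with a class $z'$.
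\end{proof}

\subsection{Tame twists}
For $n\ge1$ put
$$
L_n=L(\mu_{p^n},\ v^{1/p^n}:v\in\Sigma)\subseteq\Q_\Sigma,
$$
and let $\cS_n$ be the set of primes $\ell\notin\Sigma$ which split completely in $L_n$. Such a prime satisfies $\ell\equiv1\pmod{p^n}$. Choose a surjection $h_\ell\colon G_\Q\to\Z/p^n\Z$ of conductor $\ell$. Every $v\in\Sigma$ is a $p^n$-th power modulo $\ell$, so $h_\ell$ vanishes on $G_v$. We can therefore define
$$
\beta_\ell\colon H^1(W)\lra H^2_c(W),\qquad z\longmapsto[(h_\ell\cup z,\ 0)].
$$
Here $h_\ell$ is read modulo $p$, and $H^2_c(W)$ is computed on $G_{\Sigma\cup\{\ell\}}$ with the support condition at $p$ alone.

Let $\nu\ge2$ and $R'=R[t_1,\dots,t_m]/(t_1,\dots,t_m)^\nu$. Assume that $n$ is so large that $(1+t)^{p^n}=1$ in $R[t]/(t^\nu)$. This condition does not involve $m$. Given $\ell_1,\dots,\ell_m\in\cS_n$, put $\psi=\prod_j(1+t_j)^{h_{\ell_j}}$, and let $T'$ be the twist of $T\otimes_RR'$ by $\psi$.

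\begin{prop}\label{prop:twist}
There is an element
$$
U(t)=U+\sum_jt_jU_j+(\text{higher order terms})\in\M\otimes_RR'
$$
with the following two properties.
\begin{enumerate}
\item The two-term complex $U(t)_T$ represents $C(T')\otimes_\Lambda\A$.
\item The reduction of $U_j$ in $\Mb$ induces the map $\beta_{\ell_j}$ for every $W$.
\end{enumerate}
\end{prop}

\begin{proof}
Form the complex $C'$ in the same way as $C$, with coefficients in $B\otimes_RR'$ twisted by $\psi$. It reduces to $C$ modulo the $t_j$. By Lemma \ref{lem:lift}, $d$ and $\iota$ lift to a differential $d'$ on $P\otimes R'$ and a homotopy equivalence $\iota'\colon(P\otimes R',d')\to C'$. Since $\psi$ is trivial on $G_p$, restriction maps $C'$ to $C^\bullet(G_p,B)\otimes R'$. Put $U(t)=(d',\ q\circ\res\circ\iota')$. Then (1) holds for the same reason as in the untwisted case.

For (2), reduce along $R'\to k[t_j]/(t_j^2)$, and write $t=t_j$ and $h=h_{\ell_j}$. The differential of $C'$ becomes $x\mapsto dx+t\,h\cup x$. Write $d'=d+t\epsilon$ and $\iota'=\iota+t\eta$, so that $U_j=(\epsilon,\ q\circ\res\circ\eta)$. Let $x\in\ker(d\otimes W)$. Comparing the coefficients of $t$ in the equation which says that $\iota'$ is a chain map gives
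$$
\iota\epsilon x=h\cup\iota x+d\eta x.
$$
The class of $U_jx$ in $H^2_c(W)$ is therefore represented, in $(C^2\otimes W)\oplus W$, by
$$
(\iota\epsilon x,\ q\res\eta x)=(h\cup\iota x,\ 0)+(d\eta x,\ q\res\eta x).
$$
The last term is a coboundary.
\end{proof}

Applying this with $R=k$, $m=1$ and $\nu=2$, and using Lemma \ref{lem:functional}, we may regard each $\beta_\ell$ as an element of $\Mb/\N$.

\section{Algebraic results}\label{sec:results}

\subsection{Lower bounds}
We begin by computing the minors of a generic element of $\M$.

\begin{lemma}\label{lem:generic}
Let $R$ be finite. Regard the minors of size $s+d^--i$ of $V_T$ as polynomials over $\A$ in the coordinates of $V\in\M$. They are all zero if and only if $\Per_i(T)=0$.
\end{lemma}

\begin{proof}
Write $V$ in block form:
$$
V=\begin{pmatrix}u&v\\x&y\end{pmatrix}\colon\ P^2\oplus eB\lra P^2\oplus B.
$$
The entry $y$ is left multiplication by an element of the group ring. Take $u=1$, $v=x=0$ and $y=\sum_{g\in\G}x_gg$. Each minor in the definition of $\Per_i(T)$ then occurs among the minors of $V_T$. This proves one implication.

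Conversely, suppose that $\Per_i(T)=0$, and let $V$ be the generic element of $\M$. Let $u_T$ be the endomorphism of $P_T$ induced by $u$. The polynomial $\det u_T$ takes the value $1$ at $u=1$. So one of its coefficients is a unit, and it is not a zero divisor. It is thus enough to prove the vanishing in the ring $\A'$ obtained from the polynomial ring by inverting $\det u_T$.

By the Cayley--Hamilton theorem, $u_T^{-1}=\phi(u_T)$ for a polynomial $\phi$ over $\A'$. Row and column operations turn $V_T$ into the direct sum of the identity of $P_T$ and the map $T^-\to T/F^+T$ induced by
$$
y-x\,\phi(u)\,v\in\Hom_{\A'[\G]}(e\A'[\G],\A'[\G]).
$$
This homomorphism is again left multiplication by an element of $\A'[\G]$. The minors of size $d^--i$ of the induced map are therefore specializations of those which define $\Per_i(T)$, and they vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
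The first inclusion is Proposition \ref{prop:control}(4). By \eqref{eq:shapiro} and \eqref{eq:perM}, it suffices to prove the second for $M=\Q$ and arbitrary $R$. By Krull's intersection theorem, it suffices to show that $\Mu_i(T)$ maps to zero in $R/(\Per_i(T)+\m^r)$ for every $r$. Both ideals commute with this base change. So we may assume that $R$ is finite and that $\Per_i(T)=0$. Now apply Lemma \ref{lem:generic} and \eqref{eq:minors}.
\end{proof}

\subsection{Tame twists span the deformation space}
The next proposition is the arithmetic input for the upper bound. We keep the notation of Section \ref{sec:universal}.

\begin{prop}\label{prop:span}
For every $n\ge1$, the elements $\beta_\ell$ with $\ell\in\cS_n$ span $\Mb/\N$ over $\K$.
\end{prop}

\begin{proof}
Take a linear form which vanishes on all these elements, and write it as $V\mapsto\langle V_W(z),z'\rangle$ as in Lemma \ref{lem:functional}. We must show that it is zero. Represent $z$ and $z'$ by cocycles on $G_\Sigma$. After scaling them, we may assume that they take values in a stable $k[[X]]$-lattice and in its dual lattice. Fix a generator of $\mu_p$, so that the pairing $\langle z(\sigma),z'(\tau)\rangle$ of two values lies in $k[[X]]$.

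\smallskip
\emph{Step 1: a congruence at each $\ell$.} Let $\ell\in\cS_n$ and $h=h_\ell$. Let $\sigma$ be a Frobenius element in any decomposition group $G_\ell$, and put $\pi=\kappa(\sigma)-1\ne0$. We claim that
\begin{equation}\label{eq:cong}
\langle z(\sigma),z'(\sigma)\rangle\equiv0\pmod\pi.
\end{equation}
The group $G_\ell$ acts on $W_\kappa$ through the unramified character $\kappa$, and $z$ is unramified at $\ell$. So $z|_{G_\ell}$ is the coboundary of $w=\pi^{-1}z(\sigma)$. If we impose the support condition at all the primes of $\Sigma\cup\{\ell\}$, the class $\beta_\ell(z)$ is therefore represented by $(h\cup z,\ y)$, where $y_\ell=-h\cup w$ and $y_v=0$ for $v\in\Sigma$. Hence $\pi\langle\beta_\ell(z),z'\rangle$ is the invariant of the compactly supported $3$-cocycle
$$
\bigl(\pi\,h\cup z\cup z',\ \ -h\cup z(\sigma)\cup z'\bigr),
$$
whose local component is concentrated at $\ell$. Here $z(\sigma)$ is regarded as a $0$-cochain.

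This cocycle has values in $k[[X]](1)$, and its global component vanishes modulo $\pi$. So its invariant is congruent modulo $\pi$, up to sign, to the local invariant at $\ell$ of $h\cup\theta$, where
$$
\theta=\langle z(\sigma),z'(\,\cdot\,)\rangle\colon\ G_\ell\lra\bigl(k[[X]]/\pi\bigr)(1).
$$
Modulo $\pi$ the group $G_\ell$ acts trivially on both lattices, so $\theta$ is an unramified homomorphism. The character $h$ is ramified modulo $p$. By local duality, the invariant of $h\cup\theta$ is $\theta(\sigma)$ times an element of $\mathbb F_p^\times$. Since $\langle\beta_\ell(z),z'\rangle=0$, we obtain \eqref{eq:cong}.

\smallskip
\emph{Step 2: passage to the limit.} By the Chebotarev theorem, the elements $\sigma$ of Step 1 are dense in $\Gal(\Q_\Sigma/L_n)$. The inequality
$$
|\langle z(\sigma),z'(\sigma)\rangle|\le|\kappa(\sigma)-1|
$$
of $X$-adic absolute values is a closed condition, so it holds on this whole group. In particular $\langle z(\sigma),z'(\sigma)\rangle=0$ for all $\sigma$ in $H=\Gal(\Q_\Sigma/L_n\Qinf)$.

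On $H$ the cocycles $z$ and $z'$ are homomorphisms, equivariant for conjugation by $G_\Sigma$. Polarization gives
$$
\langle z(\sigma),z'(\tau)\rangle+\langle z(\tau),z'(\sigma)\rangle=0\qquad(\sigma,\tau\in H).
$$
Choose $g\in\Gal(\Q_\Sigma/L_n)$ with $\kappa(g)\ne1$, and replace $\sigma$ by $g\sigma g^{-1}$. The first term is multiplied by $\kappa(g)$ and the second by $\kappa(g)^{-1}$. These scalars are distinct, so
\begin{equation}\label{eq:orth}
\langle z(\sigma),z'(\tau)\rangle=0\qquad(\sigma,\tau\in H).
\end{equation}

\smallskip
\emph{Step 3: conclusion.} Let $W_0\subseteq W$ be the $\K$-span of $z(H)$. It is a $\K[\G]$-submodule. The image of $g$ is central in $G_\Sigma/H\subseteq\Gal(L_n/\Q)\times\Gamma$, and it acts by a scalar other than $1$ on $(W/W_0)_\kappa$ and on $W_0'$. So $H^1(G_\Sigma/H,-)$ vanishes on these two modules, and for both of them restriction to $H$ is injective on $H^1$.

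It follows that $z$ maps to zero in $H^1(W/W_0)$, and so comes from a class $z_0\in H^1(W_0)$. By \eqref{eq:orth}, it also follows that the image $z_0'$ of $z'$ in $H^1(G_\Sigma,W_0')$ is zero. For every $V\in\Mb$, functoriality now gives
$$
\langle V_W(z),z'\rangle=\langle V_{W_0}(z_0),z'_0\rangle=0.\qedhere
$$
\end{proof}

\subsection{Upper bounds}

\begin{prop}\label{prop:finite}
Let $R$ be finite. If $\Mu_i(T/M)=0$ for every tame $p$-extension $M$, then $\Per_i(T)=0$.
\end{prop}

\begin{proof}
In this proof a minor always means a minor of size $s+d^--i$. Choose $\nu\ge2$ larger than this size. Then choose $n$ with $(1+t)^{p^n}=1$ in $R[t]/(t^\nu)$. By Proposition \ref{prop:span}, there are distinct primes $\ell_1,\dots,\ell_m\in\cS_n$ such that the $\beta_{\ell_j}$ span $\Mb/\N$.

Let $M$ be the field cut out by the $h_{\ell_j}$. The character $\psi$ defines a surjection $R[\Delta]\to R'$ which takes $T_M$ to $T'$. Hence $\Mu_i(T')=0$. Lift the element $U(t)$ of Proposition \ref{prop:twist} to a polynomial in $t_1,\dots,t_m$ with coefficients in $\M$. By Proposition \ref{prop:control}(2), the minors of $U(t)_T$ lie in $(t_1,\dots,t_m)^\nu$.

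Consider the polynomial map of finite free $\A$-modules
\begin{align*}
\Theta\colon\ \A^m\oplus\End_B(P^1)\oplus\Hom_B(P^2,P^2\oplus B)&\lra\M,\\
(t,a,b)&\longmapsto(1+b)\,U(t)\,(1+a),
\end{align*}
where $b$ is extended by zero on the summand $B$. Because $b$ vanishes on that summand, it induces an endomorphism of $P_T\oplus(T/F^+T)_\A$. So $\Theta(t,a,b)_T$ is a product of three matrices with $U(t)_T$ in the middle. By the Cauchy--Binet formula, its minors also lie in $(t_1,\dots,t_m)^\nu$.

We have $\Theta(0)=U$, and the linear part of $\Theta$ is
$$
(t,a,b)\longmapsto\sum_jt_jU_j+Ua+bd.
$$
By our choice of primes, this map is surjective modulo the maximal ideal of $\A$. So it is surjective, and it has a linear section. Composing $\Theta$ with this section gives a polynomial map $\M\to\M$ of the form $y\mapsto U+\Phi(y)$, where $\Phi(y)=y+(\text{terms of degree}\ge2)$.

Let $D(V)$ be any minor of $V_T$. We have shown that $D(U+\Phi(y))$ lies in $(y)^\nu$. Substitution by $\Phi$ is an automorphism of $\A[y]/(y)^\nu$, so $D(U+y)$ lies in $(y)^\nu$ as well. But $D$ has degree less than $\nu$. Thus $D$ is the zero polynomial, and Lemma \ref{lem:generic} gives $\Per_i(T)=0$.
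\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Fix $i$. The ideals $\Mu_i(T/M)$ increase with $M$, and $R$ is Noetherian. So they are equal to a single ideal $J$ for all $M$ containing some $M_0$. Over the finite ring $R/(J+\m^r)$ they all become zero, by Proposition \ref{prop:control}(3). Proposition \ref{prop:finite} then gives $\Per_i(T)\subseteq J+\m^r$. This holds for every $r$, so $\Per_i(T)\subseteq J$. The reverse inclusion is Theorem \ref{thm:lower}.

A single $M_0$ works for $0\le i\le d^-$. For $i=d^-$ the common value is $R$. Fitting ideals increase with $i$, so the same $M_0$ works for all larger $i$.
\end{proof}

\subsection{Conjecture}
Theorem \ref{thm:upper} does not descend to $\Q$. Even when a generator of $\Per_0(T)$ occurs as a coefficient over $M$, the coefficients can cancel under the augmentation $R[\Delta]\to R$. We expect that this never happens.

\begin{conj}\label{conj}
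For every filtered representation $T$ and every $i$, we have $\Mu_i(T)=\Per_i(T)$.
\end{conj}

For example, let $F$ be totally real and take $T=F^+T=\Ind_F^\Q\Z_p$. Then $d^-=0$, so $\Per_0(T)=\Z_p$, and the conjecture says that the $p$-ramified Iwasawa module of $F$ has $\mu=0$. Proposition \ref{prop:ranktwo} below shows that it gives Greenberg's prediction for elliptic curves, and the prediction $\mu=\eis(f)$ of \cite{BP}.

\subsection{When the bounds meet}
If the period ideal is principal, the case $i=0$ can be tested on one member of the family. For a local homomorphism $x\colon R\to\O$, put $T_x=T\otimes_{R,x}\O$.

\begin{prop}
Let $T$ be critical, and suppose that $\Per_0(T)=\xi R$. Then $\mu(T_x)\ge\ord_\varpi x(\xi)$ for every $x$. If equality holds for one $x$ with $x(\xi)\ne0$, then $\Mu_0(T)=\xi R$ and equality holds for every $x$.
\end{prop}

\begin{proof}
Since $T$ is critical, Lemma \ref{lem:cohom} shows that the differential in Proposition \ref{prop:control} is a square matrix. By Theorem \ref{thm:lower}, its determinant is $\xi u$ for some $u\in\A$. Equality at a point with $x(\xi)\ne0$ means that $u$ specializes to a unit there. Since $\A$ is local, $u$ is then a unit.
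\end{proof}

\section{Computing period ideals}\label{sec:examples}

\subsection{Rank two}
Let $T$ have rank two, with $T^-$ and $F^+T$ of rank one. By a \emph{line} we mean a direct summand of rank one. Choose a basis $e_-,e_+$ with $ce_\pm=\pm e_\pm$, and write
$$
ge_-=\alpha(g)e_-+\gamma(g)e_+,\qquad ge_+=\beta(g)e_-+\delta(g)e_+.
$$
Let $\fb$ and $\fc$ be the ideals generated by the values of $\beta$ and of $\gamma$. We say that $T$ is \emph{of Eisenstein type} if the following conditions hold.
\begin{itemize}
\item The constituents of $T/\m T$ are an odd character $\chi^-$ and an even character $\chi^+$.
\item These two characters are distinct on $G_p$.
\item The group $G_p$ acts on $F^+T/\m F^+T$ through $\chi^-$.
\end{itemize}

\begin{prop}\label{prop:ranktwo}
The ideal $\Per_0(T)$ is the smallest ideal modulo which $F^+T$ is $G_\Q$-stable and odd. If $T$ is of Eisenstein type, then $\Per_0(T)=\fc$.
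\end{prop}

\begin{proof}
The ideal $\Per_0(T)$ is generated by the images of the vectors $ge_-$ in $T/F^+T\cong R$. These all vanish in a quotient of $R$ exactly when, over that quotient, $F^+T$ is spanned by $e_-$ and is $G_\Q$-stable. This proves the first claim and shows that $\fc\subseteq\Per_0(T)$.

Now let $T$ be of Eisenstein type. We may assume that $\fc\ne R$, and we work modulo $\fc$. Then $Re_-$ and $F^+T$ are $G_p$-stable lines with residual character $\chi^-$. An element of $G_p$ with distinct residual eigenvalues has only one stable line for each of them. So the two lines coincide, and $\Per_0(T)\subseteq\fc$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:eis}]
Twisting by $\omega^a$ does not change the period ideal. By Theorems \ref{thm:lower} and \ref{thm:upper}, it suffices to compute $\Per_0$ of the untwisted lattices.

(1) The residual characters are $\chi^+=1$ and $\chi^-=\psi_f\omega^{w-1}$, where $f$ has weight $w$, level $N$ and character $\psi_f$. The standing hypotheses of \cite[\S5]{BP} include that $p\nmid\varphi(N)$, and that $\psi_f(p)\ne1$ if $w\equiv1\pmod{p-1}$. So the two characters are distinct on $G_p$. Since $a_p(f)\equiv1\pmod\varpi$, the group $G_p$ acts trivially on the reduction of the unramified quotient. Hence every stable lattice is of Eisenstein type.

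Every stable lattice is the sum of its two eigenspaces for $c$. Up to homothety the stable lattices therefore form a chain, along which $\fc$ is multiplied by $\varpi$ at each step. In the numbering of \cite[Lemma 5.2]{BP}, the reduction of $T_0$ is a non-split extension with submodule $\chi^+$, so that $\fc=\O$ for $T_0$. Thus $\fc=\varpi^r\O$ for $T_r$.

(2) The construction of the lattice is well known; compare \cite{Ohta}. The ring $R$ is reduced, and Hida's representation is defined over its total ring of fractions. Define $\alpha,\beta,\gamma,\delta$ and the $R$-modules $\fb,\fc$ as above. We have
$$
2\alpha(g)=\operatorname{tr}(g)-\operatorname{tr}(cg),\qquad\beta(g)\gamma(g')=\alpha(gg')-\alpha(g)\alpha(g').
$$
So $\alpha$ and $\delta$ take values in $R$, and $\fb\fc$ is an ideal of $R$.

Modulo $I$ the trace is $1+\det$, so $\alpha$ is a character and $\fb\fc\subseteq I$. Modulo $\fb\fc$, both $\alpha$ and $\delta$ are characters. They are residually distinct on the inertia group at $p$. So $\delta|_{G_p}$ is the unramified character which sends Frobenius to $U_p$. As the tame level is one, $\delta$ is unramified everywhere, and hence trivial. This gives $I\subseteq\fb\fc$.

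Thus $\fb\fc=I$. A generator of $I$ is not a zero divisor, since no cuspidal component is Eisenstein. As $R$ is local, some product $\beta(g)\gamma(g')$ generates $I$, and then $\fb=R\beta(g)$. After rescaling $e_+$ we have $\fb=R$ and $\fc=I$. The lattice $T=Re_-\oplus Re_+$ is now stable. Take $g$ in the inertia group at $p$ with $\det g\not\equiv1\pmod\m$. Then $(g-1)/(\det g-1)$ is a projector of $T$ onto its ordinary line, which is therefore a direct summand. So $T$ is of Eisenstein type, and $\Per_0(T)=I$.
\end{proof}

\subsection{Totally real fields}
Let $F/\Q$ be a totally real Galois extension of degree $d$. Let $T$ be a rank two $\O$-lattice with an action of $G_F$ and with a $G_v$-stable line $F_v^+T$ at each $v\mid p$. Assume that its residual constituents are a totally odd character $\chi^-$ and a totally even character $\chi^+$. Assume also that the last two conditions in the definition of Eisenstein type hold at every $v\mid p$. Let $r<\infty$ be maximal such that $T/\varpi^rT$ has a $G_F$-stable line on which all complex conjugations act by $-1$.

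\begin{prop}
For $0\le i\le d$, we have $\Per_i(\Ind_F^\Q T)=\varpi^{r(d-i)}\O$. In particular, $\mu(\Ind_F^\Q T)\ge dr$.
\end{prop}

\begin{proof}
Modulo $\varpi^r$, every $F_v^+T$ is equal to the stable line. So $F^+\Ind T$ is $G_\Q$-stable and equal to $(\Ind T)^-$ modulo $\varpi^r$. Hence all the entries of the matrix $\sum x_gg$ are divisible by $\varpi^r$.

Now restrict the sum to $g\in G_F$. The decomposition of $\Ind T$ into $d$ conjugates of $T$ is preserved by $G_F$, which contains $c$, and it is compatible with $F^+$. So the matrix becomes diagonal. The proof of Proposition \ref{prop:ranktwo} applies to $G_F$ with any complex conjugation and any decomposition group above $p$. It shows that the coefficients of each diagonal entry generate $\varpi^r\O$. By Gauss's lemma, the coefficients of a product of $d-i$ of these entries generate $\varpi^{r(d-i)}\O$.
\end{proof}

\subsection{Symmetric powers}
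Let $T$ be a rank two $\O$-lattice of Eisenstein type with $\fc=\varpi^r\O$, and let $x$ generate $F^+T$. For $n=2m-1$, let $F^+\Sym^nT$ consist of the multiples of $x^m$. This makes $\Sym^nT$ critical.

\begin{prop}
We have $\Per_0(\Sym^{2m-1}T)=\varpi^{rm(m+1)/2}\O$.
\end{prop}

\begin{proof}
Suppose first that $r=0$. Modulo $\varpi$, the line spanned by $e_+$ is then stable with character $\chi^+$, so it differs from $F^+T$. Since $\Per_0(T)=\O$, there is an element $g$ such that neither $u=ge_-$ nor $w=ge_+$ lies in $F^+T$ modulo $\varpi$. After scaling $u$ and $w$ by units, we have $x=u+w$.

The module $g(\Sym^nT)^-$ consists of the forms in $u,w$ which are odd in $u$. If such a form is divisible by $(u+w)^m$ modulo $\varpi$, then it is also divisible by $(w-u)^m$ modulo $\varpi$. Its degree is less than $2m$, so it vanishes modulo $\varpi$. Thus $g\colon(\Sym^nT)^-\to\Sym^nT/F^+$ is an isomorphism, and $\Per_0=\O$.

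In general, $T^0=\O e_-\oplus\varpi^r\O e_+$ is a stable lattice with $\fc=\O$. By Proposition \ref{prop:ranktwo}, $x$ also generates $F^+T^0$. For $T$, the source of the period matrix has the basis $e_-^{n-j}e_+^j$ with $j$ even, and its target has the basis $x^{n-j}e_+^j$ with $j\ge m$. To get bases for $T^0$, multiply the vector of index $j$ by $\varpi^{rj}$. So the determinant for $T$ is that for $T^0$ times $\varpi^{rE}$, where
$$
E=\sum_{j=m}^{2m-1}j-\sum_{j=0}^{m-1}2j=\frac{m(m+1)}2.\qedhere
$$
\end{proof}

\subsection{The adjoint representation}
Let $T$ again have rank two over $R$, with $T^-$ and $F^+T$ of rank one, and now assume that $T/\m T$ is irreducible. Let $\ad^0T$ be the module of endomorphisms of trace zero, and let $F^+\ad^0T$ be the line of those which kill $F^+T$. This representation is critical.

\begin{prop}\label{prop:adjoint}
A proper ideal $J\subset R$ contains $\Per_0(\ad^0T)$ if and only if the line $F^+T/JF^+T$ is stable under $G_K$ for a real quadratic field $K$. In that case $T/JT$ is induced from $K$, and $p$ splits in $K$.
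\end{prop}

\begin{proof}
We may assume that $J=0$. For the trace form, $g(\ad^0T)^-$ is the orthogonal complement of $gcg^{-1}$. So the determinant of $g\colon(\ad^0T)^-\to\ad^0T/F^+$ is, up to a unit, the pairing of $gcg^{-1}$ with a generator of $F^+\ad^0T$. It vanishes exactly when $gcg^{-1}$ preserves $F^+T$.

Suppose that $\Per_0(\ad^0T)=0$. Then $c$ preserves every translate of $F^+T$. The only $c$-stable lines are $Re_-$ and $Re_+$, and $T/\m T$ is irreducible. So $G_\Q$ permutes these two lines transitively, and $F^+T$ is one of them. Its stabilizer has index two and contains $c$ and $G_p$. It therefore cuts out a real quadratic field $K$ in which $p$ splits, and $T$ is induced from $K$.

Conversely, suppose that $G_K$ preserves $F^+T$ for a real quadratic field $K$. By residual irreducibility, $T$ is the direct sum of $F^+T$ and its other translate. The element $c\in G_K$ is diagonal for this decomposition. The off-diagonal endomorphisms then form a $G_\Q$-stable submodule which equals $(\ad^0T)^-$ and contains $F^+\ad^0T$. So the period matrix has its image in a line, and its determinant is zero.
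\end{proof}

\begin{cor}
Let $\theta$ be a newform of weight one and level prime to $p$ whose Galois representation is induced from a real quadratic field in which $p$ splits. Assume that its residual representation is absolutely irreducible and that the two eigenvalues of $\mathrm{Frob}_p$ are residually distinct. Let $T$ be the Galois representation of a Hida family through a $p$-stabilization $x_0$ of $\theta$. Then the Selmer group of $\ad^0T_{x_0}$ over $\Qinf$ is not cotorsion, and $\mu(\ad^0T_x)\to\infty$ as $x\to x_0$.
\end{cor}

\begin{proof}
Such a family exists by \cite{Wiles}. The residual hypotheses ensure that $T$ is free and that its ordinary line is a direct summand. At $x_0$ this line is an eigenline of $\mathrm{Frob}_p\in G_K$, so it is one of the two $G_K$-stable lines. By Proposition \ref{prop:adjoint}, $\Per_0(\ad^0T)$ lies in the kernel of $x_0$. By Theorem \ref{thm:lower}, $\varpi^{\mu(\ad^0T_x)}$ lies in the ideal generated by the image of this kernel under $x$. Its finitely many generators tend to zero as $x\to x_0$.
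\end{proof}

\appendix

\section{Minimal complexes}

Let $B$ be an Artinian ring with radical $\mathfrak r$. A complex of projective $B$-modules is \emph{minimal} if its differential vanishes modulo $\mathfrak r$. We use two standard facts \cite{Bass}, neither of which needs finite generation. Every semisimple module has a projective cover. Since $\mathfrak r$ is nilpotent, a map of projective modules which is bijective modulo $\mathfrak r$ is bijective. In particular, a homotopy equivalence between minimal complexes is an isomorphism.

\begin{lemma}\label{lem:minimal}
Every complex $C$ of projective $B$-modules is the direct sum of a minimal complex and a contractible complex.
\end{lemma}

\begin{proof}
The ring $B/\mathfrak r$ is semisimple. So we can write $C^n/C^n\mathfrak r=\bar P^n\oplus\bar S^n\oplus d\bar S^{n-1}$, where $d$ vanishes on $\bar P^n$ and is injective on $\bar S^n$. Lift the inclusions of $\bar P^n$ and $\bar S^n$ to maps into $C^n$ from their projective covers $P^n$ and $S^n$. Together with the map $S^{n-1}\to C^{n-1}\xrightarrow{d}C^n$, these give a map $P^n\oplus S^n\oplus S^{n-1}\to C^n$. It is bijective modulo $\mathfrak r$, hence bijective.

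The modules $S^n\oplus dS^{n-1}$ thus form a contractible subcomplex which is a direct summand in each degree. Such a subcomplex is a direct summand as a complex, and the quotient is minimal.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $B'=B[t_1,\dots,t_m]/(t_1,\dots,t_m)^\nu$. Let $C'$ be a complex of projective $B'$-modules with reduction $C$ modulo the $t_j$, and let $\iota\colon(P,d)\to C$ be a homotopy equivalence with $P$ minimal. Then $d$ lifts to a differential $d'$ on $P\otimes_BB'$, and $\iota$ lifts to a homotopy equivalence $(P\otimes_BB',d')\to C'$.
\end{lemma}

\begin{proof}
Let $\iota''\colon P'\to C'$ be a minimal model. The reduction of $P'$ is minimal and homotopy equivalent to $C$. So it can be identified with $P$ in such a way that the reduction of $\iota''$ is homotopic to $\iota$. By projectivity, this identification lifts in each degree to an isomorphism $P^n\otimes_BB'\cong P'^n$, and this defines $d'$. Also by projectivity, the homotopy lifts to a map $\eta\colon P'\to C'$ of degree $-1$. With the appropriate sign for $\eta$, the map $\iota''+d\eta+\eta d'$ lifts $\iota$.
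\end{proof}

\end{document}
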